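\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ht}{ht}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large SECANT LINES AND INTERSECTIONS\\[4pt] OF SYMBOLIC POWERS}

\bigskip
\textsc{Abstract}
\end{center}

{\footnotesize
Let $\p$ and $\q$ be primes of complementary dimension in a regular local ring
$(R,\m)$, with $\m$-primary sum. Sather-Wagstaff proved that
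$\p^{(m)}\cap\q^{(n)}\subseteq\m^{m+n}$ when $R$ contains a field. We give a
short elementary proof, which uses neither multiplicities nor Serre's
Intersection Theorem. It rests on the fact that a polynomial of degree less than
$m+n$ that is divisible by $t^n(t-1)^m$ is zero. In a separate final section we
use perfectoid big Cohen--Macaulay algebras to extend the containment to mixed
characteristic.\par}

\section{Introduction}\label{sec:intro}

Consider subvarieties $Y$ and $Z$ of the affine space $\A^d_k$ for which the
origin is an isolated point of $Y\cap Z$ and $\dim(Y)+\dim(Z)=d$. If a function
$f$ vanishes to order $m$ along $Y$ and to order $n$ along $Z$, then a theorem of
Sather-Wagstaff~\cite{SW} says that $f$ vanishes to order at least $m+n$ at the
origin.

There is a geometric reason to expect this. Join a point $y\in Y$ to a point
$z\in Z$, both near the origin. On this secant line $f$ has an $m$-fold zero and
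an $n$-fold zero. As $y$ and $z$ approach the origin, these merge into a zero of
order at least $m+n$ on the limiting line. The theorem should follow, provided
that the limiting lines point in enough directions. The next example shows how
the dimensions control this.

\begin{ex}\label{ex:tangent}
In the plane, let $Y=V(X_2)$ and $Z=V(X_2-X_1^2)$. The difference of the points
$y=(a,0)$ and $z=(b,b^2)$ is $(a-b,-b^2)$. Its coordinates form a system of
parameters of $k[\![a,b]\!]$, and every direction is a limit of secant
directions, even though the curves are tangent. By contrast, the secants joining
two coordinate axes in $\A^3_k$ all lie in one plane. Here the dimensions are too
small, and the equation of that plane violates the bound
(cf.~\cite[Example~1.1]{SW}).
\end{ex}

The algebraic form of the problem comes from intersection theory. Let $(R,\m)$ be
a regular local ring with primes $\p$ and $\q$ whose sum is $\m$-primary. Serre's
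Intersection Theorem~\cite{Serre} bounds $\dim(R/\p)+\dim(R/\q)$ by $\dim(R)$, and
our concern is the extreme case
\begin{equation}\tag{$*$}\label{eqn:hyp}
\sqrt{\p+\q}=\m,\qquad \dim(R/\p)+\dim(R/\q)=\dim(R).
\end{equation}
Write $\p^{(m)}=\p^mR_\p\cap R$. In their study of Serre's Positivity Conjecture,
Kurano and Roberts~\cite{KR} conjectured that \eqref{eqn:hyp} implies
$\p^{(m)}\cap\q\subseteq\m^{m+1}$. They deduced this from positivity when $R$
contains a field or is ramified. (Positivity has since been proved in general;
see~\cite{OpenAI,Ma,Lau}.) Sather-Wagstaff then found the following symmetric
statement \cite[Theorem~2.3]{SW}, and our main purpose is to give it a direct
proof.

\bigskip
\noindent\textbf{Theorem~\ref{thm:powers}}
\textit{If $(R,\m)$ is a regular local ring containing a field and the primes
$\p$ and $\q$ satisfy \eqref{eqn:hyp}, then
$\p^{(m)}\cap\q^{(n)}\subseteq\m^{m+n}$ for all $m,n\geq1$.}
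\bigskip

The only earlier proof we know is the original one, which the survey~\cite{DDGHN}
also follows. It first establishes a dimension inequality for singular rings and
then applies it to $R/fR$. That inequality requires enlarging the residue field,
building a Noether normalization from a minimal reduction, the associativity and
extension formulas for multiplicities, Nagata's theorem on localizing
multiplicities, and Serre's Intersection Theorem.

Our proof uses none of these. As in Example~\ref{ex:tangent}, the coordinates of
$u=y-z$ form a system of parameters on $Y\times Z$. Modulo $(u)^{m+n}$, the
expression $f(z+tu)$ is a polynomial in $t$ of degree less than $m+n$ with $m+n$
roots, so it is zero. The analytic independence of parameters then shows that $f$
has no terms of degree less than $m+n$. The argument is the same over every field.

The ingredients have a long history. Passing to $Y\times Z$ is the reduction to
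the diagonal, in Serre's formal version \cite[Chapter~V]{Serre}. Counting zeros
on a secant line is a classical device of projective geometry; see Sidman and
Sullivant~\cite{SS} for the relation between secant varieties and symbolic
powers. Studying symbolic powers through Taylor expansions goes back to Zariski
and Nagata (see~\cite{DDGHN}).

Section~\ref{sec:main} contains the entire proof. Section~\ref{sec:mixed} is a
supplement that relies on much deeper results. There we remove the hypothesis that
$R$ contain a field, and we deduce the dimension inequality of~\cite{SW} in every
characteristic. These are the statements (SP-2) and (ID-2) of
\cite[Conjecture~1.6]{SW}, of which we know no earlier proof in this generality.

\section{The Main Result}\label{sec:main}

We use two textbook facts about Noetherian local rings.

\begin{enumerate}
\item (Flatness) Let $(A,\n)\to B$ be a local homomorphism such that $B/\n^jB$ is
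flat over $A/\n^j$ for every $j\geq1$. Then $B$ is flat over $A$, and so
$\dim(B)=\dim(A)+\dim(B/\n B)$.

\item (Analytic independence) Let $u=u_1,\dots,u_d$ be a system of parameters of
$B$, and let $F\in B[U_1,\dots,U_d]$ be homogeneous of degree $j$. If
$F(u)\in(u)^{j+1}$, then all coefficients of $F$ lie in the maximal ideal of $B$.
\end{enumerate}

Fact 1 is \cite[Theorems~22.3 and~15.1]{Mat}, and Fact 2 is
\cite[Proposition~11.20]{AM}.

Let $(R,\m)$ be a $d$-dimensional regular local ring containing a field, with
primes $\p$ and $\q$ satisfying \eqref{eqn:hyp}. By the Cohen Structure Theorem
its completion is $\Rh=k[\![X_1,\dots,X_d]\!]$, so we may regard elements of $R$
as power series. Take two sets of variables $y=y_1,\dots,y_d$ and
$z=z_1,\dots,z_d$, and put
\[
B=k[\![y,z]\!]\big/\big(a(y),\,b(z):a\in\p,\ b\in\q\big),
\qquad u_i=y_i-z_i\in B.
\]

\begin{lem}\label{lem:product}
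The sequence $u=u_1,\dots,u_d$ is a system of parameters of $B$. For $s\in R$, the
element $s(y)$ is a nonzerodivisor of $B$ if $s\notin\p$, and $s(z)$ is a
nonzerodivisor of $B$ if $s\notin\q$.
\end{lem}

\begin{proof}
Consider the local homomorphism $R/\p\to B$ given by $a\mapsto a(y)$. For each $j$,
\[
B/(y)^jB\cong R/(\p+\m^j)\otimes_k\Rh/\q\Rh
\]
is free over $R/(\p+\m^j)$. By Fact 1, $B$ is flat over $R/\p$ and has dimension
$\dim(R/\p)+\dim(R/\q)=d$. Flatness over the domain $R/\p$ gives the assertion
about $s(y)$, and the one about $s(z)$ is symmetric. Finally,
$B/(u)\cong\Rh/(\p+\q)\Rh$ is Artinian, so $u$ is a system of parameters.
\end{proof}

\begin{thm}\label{thm:powers}
If $(R,\m)$ is a regular local ring containing a field and the primes $\p$ and
$\q$ satisfy \eqref{eqn:hyp}, then $\p^{(m)}\cap\q^{(n)}\subseteq\m^{m+n}$ for all
$m,n\geq1$.
\end{thm}

\begin{proof}
Let $f\in\p^{(m)}\cap\q^{(n)}$, and choose $s\in R\smallsetminus\q$ with
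$sf\in\q^n$. The homomorphism $R\to B[\![t]\!]$ given by $a\mapsto a(z+tu)$ carries
$\q$ into $(t)$, so $t^n$ divides $s(z+tu)f(z+tu)$. The constant term $s(z)$ of the
first factor is a nonzerodivisor by Lemma~\ref{lem:product}. From this and the
symmetric argument for $\p$, we obtain
\begin{equation}\label{eqn:roots}
t^n\mid f(z+tu)\qquad\text{and}\qquad t^m\mid f(y-tu)\qquad\text{in }B[\![t]\!].
\end{equation}

Expand $f(X+U)=\sum_{j\geq0}F_j(X,U)$, where $F_j\in k[\![X]\!][U]$ is homogeneous
of degree $j$ in $U=U_1,\dots,U_d$. In the Artinian ring $\ol B=B/(u)^{m+n}$ the
$y_i$ and $z_i$ are nilpotent, so over $\ol B$ the substitutions in
\eqref{eqn:roots} involve only finitely many terms of $f$. The first one yields the
polynomial
\[
g(t)=\sum_{j<m+n}F_j(z,u)\,t^j\in\ol B[t],
\]
and the second yields $g(1-t)$, because $y-tu=z+(1-t)u$. By \eqref{eqn:roots},
$g$ is divisible by $t^n$ and by $(t-1)^m$. These are comaximal, so $g$ is
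divisible by their product, which is monic of degree $m+n$. Hence $g=0$.

Thus $F_j(z,u)\in(u)^{m+n}\subseteq(u)^{j+1}$ in $B$ for every $j<m+n$. By
Lemma~\ref{lem:product} and Fact 2, the coefficients of $F_j(z,U)$ lie in the
maximal ideal of $B$; that is, $F_j(0,U)=0$. But $F_j(0,U)$ is the homogeneous part
of $f(U)$ of degree $j$. Therefore $f\in\m^{m+n}\Rh\cap R=\m^{m+n}$.
\end{proof}

\section{Mixed Characteristic}\label{sec:mixed}

Without a coefficient field there are no secant lines, but Taylor expansion can
still be used. Recall that $\tor_1^R(R/I,R/J)=(I\cap J)/IJ$, naturally in the
ideals $I$ and $J$. The desired containment therefore amounts to the vanishing of
the natural map
\begin{equation}\label{eqn:tor}
\tor_1^R(R/\p^{(m)},R/\q^{(n)})\longrightarrow
\tor_1^R(R/\m^m,R/\m^n)=(\m^m\cap\m^n)/\m^{m+n}.
\end{equation}
Following a strategy of Hochster and Huneke~\cite{HH95}, we prove this vanishing by
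factoring through big Cohen--Macaulay modules. We need the following results, in
which $W(-)$ denotes the $p$-typical Witt vectors.

\begin{enumerate}
\setcounter{enumi}{2}
\item Let $(D,\n)$ be a complete Noetherian local domain of residual characteristic
$p>0$, and let $M$ be the $p$-adic completion of its absolute integral closure
$D^+$. Then $M\neq\n M$, and every system of parameters of $D$ is a regular sequence
on $M$. In particular, $M$ is torsion-free over $D$. Moreover, $M$ is a perfectoid
ring.

\item Let $M$ be a perfectoid ring with tilt
$M^\flat=\varprojlim_{a\mapsto a^p}M/pM$. Fontaine's map
$\theta\colon W(M^\flat)\to M$, which lifts the projection $M^\flat\to M/pM$, is
surjective. If $\xi=(\xi_0,\xi_1,\dots)\in\ker\theta$ and $\xi_1$ is a unit, then
$\xi$ is a nonzerodivisor and generates $\ker\theta$. If $E$ is a perfect ring of
characteristic $p$, then every homomorphism $W(E)\to M$ equals $\theta\circ W(\rho)$
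for some $\rho\colon E\to M^\flat$.
\end{enumerate}

The Cohen--Macaulay property in Fact 3 is due to Hochster and Huneke~\cite{HH92} in
characteristic $p$ and to Bhatt \cite[Corollary~5.17]{Bhatt} in mixed
characteristic; see also \cite[Section~2]{BMP}. For the perfectoid property see
\cite[Section~3]{BIM}. For Fact 4 see \cite[Lemma~3.10 and Remark~3.11]{BMS} and
\cite[Section~2.1]{FF}.

The lifting in Step 1 of the next proof appears, for a different perfectoid algebra,
in Ma's proof of positivity \cite[Section~3]{Ma}. Step 2 imitates the construction
of modules of principal parts.

\begin{lem}\label{lem:factor}
Let $(R,\m,k)$ be a complete regular local ring of mixed characteristic with $k$
perfect. Let $\p$ be a prime of $R$, and let $M$ be the algebra of Fact 3 for
$D=R/\p$. For each $m\geq1$ there are $R$-linear maps
\[
R/\p^{(m)}\longrightarrow M_m\longrightarrow R/\m^m
\]
whose composite sends $1$ to $1$, where $M_m$ has a finite filtration with all
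factors isomorphic to $M$.
\end{lem}

\begin{proof}
Let $d=\dim(R)$, $V=W(k)$ and $S=V[\![x_1,\dots,x_d]\!]$. Sending the $x_i$ to a
regular system of parameters gives $R=S/\xi S$ with $\xi\equiv p$ modulo $(x)S$.

Step 1. We lift $M$ to $S$. The ring $\bigcup_eV[\![x^{1/p^e}]\!]$ is
$p$-torsion-free, and its reduction modulo $p$ is the perfect local ring
$E=\bigcup_ek[\![x^{1/p^e}]\!]$. Its $p$-adic completion is therefore $W(E)$, in
which the $x_i$ are Teichm\"uller elements. A choice of compatible $p$-power roots of
the $x_i$ in $D^+$ extends $S\to M$ to $W(E)\to M$. By Fact 4 this map factors through
$W(\rho)\colon W(E)\to\widetilde M:=W(M^\flat)$, which makes $\widetilde M$ an
$S$-algebra.

The map $W(E)\to W(k)$ kills the $x_i$, so it sends $\xi$ to $p=(0,1,0,\dots)$. Hence
the Witt coordinate $\xi_1\in E$ is a unit, and so is $\rho(\xi_1)$. By Fact 4, $\xi$
is a nonzerodivisor on $\widetilde M$, and $\widetilde M/\xi\widetilde M\cong M$ as
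$S$-algebras.

Step 2. We construct $M_m$. Make $C=\widetilde M[U_1,\dots,U_d]/(U)^m$ into an
$S$-algebra by the Taylor expansion $a\mapsto a(x+U)$, and let $M_m$ be the
$R$-algebra $C/\xi(x+U)C$. As an $S$-module, each $(U)^jC/(U)^{j+1}C$ is a finite
direct sum of copies of $\widetilde M$. Since $\xi$ is a nonzerodivisor on
$\widetilde M$, the module $M_m$ inherits a filtration with $m$ factors, each a finite
direct sum of copies of $M$. Consequently $\p^m$ kills $M_m$, and every element of
$R\smallsetminus\p$ acts injectively on it. So $\p^{(m)}$ kills $M_m$, and the
structure map induces $R/\p^{(m)}\to M_m$.

Step 3. We map $M_m$ to $R/\m^m$. Let $K$ be the residue field of $M$ at a maximal
ideal containing $\m M$. It is a quotient of $M^\flat$, hence perfect. The induced map
$\widetilde M\to W(K)$ kills the $x_i$, since they are Teichm\"uller lifts of elements
that vanish in $K$. The resulting map $C\to W(K)[U]/(U)^m$ thus sends $a(x+U)$ to
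$a(U)$ for all $a\in S$, and it gives an $R$-algebra homomorphism
\[
M_m\longrightarrow W(K)[\![U]\!]\big/\big((U)^m+(\xi(U))\big)
\cong W(K)\otimes_VR/\m^m.
\]
As $W(K)$ is faithfully flat over $V$, the target is faithfully flat over the Artinian
local ring $R/\m^m$. It is therefore free, with a basis containing $1$. Projection
onto that basis element gives the second map.
\end{proof}

\begin{thm}\label{thm:general}
If $(R,\m)$ is any regular local ring and the primes $\p$ and $\q$ satisfy
\eqref{eqn:hyp}, then $\p^{(m)}\cap\q^{(n)}\subseteq\m^{m+n}$ for all $m,n\geq1$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:powers} we may assume that $R$ has mixed characteristic. There is
a flat local extension $R\to R'$ such that $R'$ is complete and regular, with maximal
ideal $\m R'$ and perfect residue field \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. Choose
a minimal prime $\p'$ of $\p R'$ with $\dim(R'/\p')=\dim(R/\p)$. It contracts to $\p$
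by going-down, so $\p^{(m)}\subseteq(\p')^{(m)}$. Choose $\q'$ similarly. Since
$\m^{m+n}R'\cap R=\m^{m+n}$, we may replace $R,\p,\q$ by $R',\p',\q'$.

Let $d=\dim(R)$, and let $M$ and $N$ be the algebras of Fact 3 for $R/\p$ and $R/\q$.
A standard argument shows that $\tor^R_i(M,N)=0$ for $i>0$. Indeed, these modules are
killed by $\p+\q$, hence by a power of $\m$. Suppose that $j$ is the largest index
with $\tor_j^R(M,N)\neq0$. If $w\in\m$ is a nonzerodivisor on $M$, then $w$ has a
nonzero kernel on $\tor^R_j(M,N)$. By the long exact sequence, the largest such index
for the pair $(M/wM,N)$ is $j+1$. By Fact 3 we can take this step $\dim(R/\p)$ times
in the first argument and $\dim(R/\q)$ times in the second, reaching a nonzero
$\tor_{j+d}^R$. Since $R$ has global dimension $d$, we get $j=0$.

Now let $M_m$ and $N_n$ be given by Lemma~\ref{lem:factor} for $\p$ and $\q$. Their
filtrations show that $\tor_1^R(M_m,N_n)=0$. By the lemma, the map \eqref{eqn:tor} is
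defined and factors through this module, so it is zero.
\end{proof}

We finish with the dimension inequality, which contains \cite[Theorem~2.2]{SW}. Here
$e(A)$ is the Hilbert--Samuel multiplicity. A Noetherian local ring is
\textit{quasi-unmixed} if its completion is equidimensional, and \textit{analytically
unramified} if its completion is reduced. We use a consequence of Nagata's theorem
\cite[(40.1)]{Nagata}: if $P\subseteq L$ are primes of a complete equidimensional
local ring $A$, then $e(A_P)\leq e(A_L)$. The count of primes in a fiber that appears
in the last paragraph of the proof is Sather-Wagstaff's idea \cite[Lemma~2.1]{SW}.

\begin{cor}\label{cor:dimension}
Let $P$ and $Q$ be primes of a quasi-unmixed local ring $(A,\n)$, with $A/P$ and $A/Q$
analytically unramified. If $\sqrt{P+Q}=\n$ and $e(A)<e(A_P)+e(A_Q)$, then
$\dim(A/P)+\dim(A/Q)\leq\dim(A)$.
\end{cor}

\begin{proof}
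Complete $A$, pass to $A[X]_{\n A[X]}$, and complete again. Each time, replace $P$ and
$Q$ by minimal primes of their extensions having the same dimensions. The extended
ideals are radical, by hypothesis at the first step and by excellence at the last, so
the three multiplicities are unchanged. We may thus assume that $A$ is complete and
equidimensional, of dimension $d$, with infinite residue field $k$.

Choose a complete discrete valuation ring $V$ and a local map $V\to A$ that is an
isomorphism on residue fields. (Take $k[\![T]\!]$ with $T\mapsto0$ if $A$ contains a
field, and a Cohen ring otherwise.) Let $(R,\m)$ be the ring
$V[\![X_1,\dots,X_d]\!]$, and send the $X_i$ to generators of a reduction of $\n$.
Then $A$ is a finite $R$-module whose support is a union of hypersurfaces $V(\pi_i)$,
for distinct principal primes $(\pi_i)$. Put $f=\prod_i\pi_i^{\ell_i}$, where $\ell_i$
is the length of $A_{(\pi_i)}$ over $R_{(\pi_i)}$.

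For a prime $\s$ of $R$ containing $f$, let $\ord_\s(f)=e(R_\s/fR_\s)$ be the order of
$f$ in $R_\s$. Every prime $L$ of $A$ over $\s$ has height $\Ht(\s)-1$. The
associativity and extension formulas (\cite[Theorem~14.7]{Mat} and
\cite[(23.1)]{Nagata}) give
\begin{equation}\label{eqn:order}
\ord_\s(f)=e(\s R_\s,A_\s)
=\sum_L[\kappa(L):\kappa(\s)]\,e(\s A_L,A_L)\geq\sum_Le(A_L).
\end{equation}
In particular $\ord_\m(f)=e(A)$, because $\m A$ is a reduction of $\n$.

Let $\p$ and $\q$ be the contractions of $P$ and $Q$ to $R$. If a prime $\s\neq\m$
contained $\p+\q$, going-up would give primes $L_1\supseteq P$ and $L_2\supseteq Q$
over $\s$, distinct because $\sqrt{P+Q}=\n$. Then \eqref{eqn:order} and Nagata's
theorem, applied to $R/fR$ and to $A$, would give
\[
e(A)=\ord_\m(f)\geq\ord_\s(f)\geq e(A_{L_1})+e(A_{L_2})\geq e(A_P)+e(A_Q),
\]
contrary to hypothesis. So $\sqrt{\p+\q}=\m$, and by Serre's Intersection Theorem
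\[
\dim(A/P)+\dim(A/Q)=\dim(R/\p)+\dim(R/\q)\leq d+1.
\]
If equality held, Theorem~\ref{thm:general} and \eqref{eqn:order} would give
$e(A)\geq\ord_\p(f)+\ord_\q(f)\geq e(A_P)+e(A_Q)$, again a contradiction.
\end{proof}

\end{document}
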